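\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Boundary-reducing surgeries and affine colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker, Bowman and Luecke showed that every handlebody of genus $g>1$ contains
hyperbolic knots of arbitrarily large genus $g$ bridge number that admit
boundary-reducing surgeries. This paper gives a short proof of their theorem,
in which the bridge number is estimated by linear algebra over a finite field.
\end{abstract}

\section{Introduction}

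Let $M$ be a handlebody of genus $g$. A Dehn surgery on a knot $K\subset M$ is
\emph{boundary-reducing} if the resulting manifold has compressible boundary,
and \emph{cosmetic} if that manifold is again a handlebody. How far from
$\bdry M$ can a knot with such a surgery lie? A natural measure is its bridge
number $b_g(K)$ with respect to a pushed-in copy of $\bdry M$.

For $g=1$, the work of Berge and Gabai \cite{Berge91,Gabai89,Gabai90} shows that
a nontrivial cosmetic surgery forces $b_g(K)\leq 1$. Wu \cite{Wu93} conjectured
the same in every genus. Bowman \cite{Bowman13} disproved this in genus $2$.
Baker, Bowman and Luecke then showed that there is no bound at all in any genus
$g>1$ \cite[Theorem 1.2]{BBL}. We give a new proof of their result, stated
below.

\begin{definition}
We write $D(p,q)$ for a Seifert fiber space with base a disk and two
exceptional fibers, of orders $p$ and $q$.
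\end{definition}

\begin{theorem}[Baker--Bowman--Luecke]\label{thm:intro}
Fix a handlebody $M$ of genus $g>1$ and an integer $N>0$.
\begin{enumerate}
\item $M$ contains infinitely many knots that have a nontrivial handlebody
surgery and share a common value $b_g\geq N$.
\item For each of infinitely many coprime pairs $(p,q)$, $M$ contains infinitely
many knots that have a surgery giving $D(p,q)$ with $g-1$ one-handles attached
and share a common value $b_g\geq N$.
\end{enumerate}
For every one of these knots the exterior is irreducible, boundary-irreducible,
atoroidal and anannular. The surgery described is longitudinal, and no other
nontrivial surgery is boundary-reducing.
\end{theorem}

This follows from Theorem~\ref{thm:main}, in section~\ref{sec:bridge}, on taking
$q=p+1$ for any $p\geq\max(N+1,3)$.

We use the construction of \cite{Bowman13,BBL}, and much of its terminology. A
knot in a genus $2$ handlebody $H$ is carried into $M$ by gluing $H$ to a second
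handlebody along a pair of pants. In \cite{BBL} the bridge number is bounded by
means of catching surfaces and the thin position theorem of Baker, Gordon and
Luecke \cite{BGL}. A further analysis of graphs of intersection distinguishes
the knots and is used to show that they are hyperbolic. Uniqueness of the
surgery rests on theorems of Wu \cite{Wu92} and Ni \cite{Ni} and on lemmas from
\cite{Bowman13}.

None of these is needed here. We take $q=p+1$, for which the knot group has a
very short presentation, and we choose the gluing to satisfy a congruence modulo
an odd prime $r$. The group then has many affine actions on $\F_r^{\,q}$ in
which meridians are reflections, and counting them gives the explicit bound
$b_g(K)\geq p-1$. The same count distinguishes the knots as $r$ varies. The
presentation also rules out all other boundary-reducing slopes.

The count extends the classical estimate of bridge number by Fox colorings
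\cite{Fox,Przytycki}. It is also close in spirit to the use of Coxeter quotients
by Baader, Blair and Kjuchukova \cite{BBK}. Apart from textbook facts about
curves, incompressible surfaces and handlebodies, we quote only the product
theorem for $3$--manifolds and the fact that iterating a pseudo-Anosov map
produces filling pairs. Both are stated where they are used.

Section~\ref{sec:little} describes the knot in $H$.
Section~\ref{sec:big} glues $H$ to the second handlebody and, under a condition
on the gluing, treats the surgeries and the exterior.
Section~\ref{sec:construct} constructs gluings that satisfy both this condition
and the congruence. Section~\ref{sec:bridge} carries out the count and proves
the theorem.

\section{The little handlebody}\label{sec:little}

Knots in $M$ are counted up to homeomorphism of $M$. For a knot $K$ in a
$3$--manifold $X$, we write $X_K$ for its exterior and $X(\sigma)$ for the
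result of surgery with slope $\sigma$. A properly embedded disk is
\emph{essential} if its boundary is essential in $\bdry X$. An annulus or torus
is \emph{essential} if it is incompressible and not boundary parallel. A
collection of curves in $\bdry X$ is \emph{$n$--disk-busting} if every essential
disk meets it at least $n$ times.

Throughout the paper, $p\geq 3$ and $q=p+1$.

Let $T$ be a once-punctured torus, viewed as a disk with two interlocked bands.
Choose simple loops $s,\ell$ based at $*\in\bdry T$, one running over each band,
that meet each other and $\bdry T$ only at $*$. Each loop has a disjoint
push-off in the interior of $T$ which crosses the other loop once, near $*$.
Orient the loops so that these crossings occur just before they return to $*$.
A Dehn twist along the push-off of $s$, in the appropriate direction, fixes $s$
and takes $\ell$ to $\ell s^{-1}$. Its $n$th power takes $\ell$ to a simple loop
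$\ell_n$ that represents $\ell s^{-n}$ and agrees with $\ell$ near $*$.

\begin{definition}
Let $H=T\times[-1,1]$, and let $K\subset T\times\{0\}$ be the push-off of
$\ell$. Let $P\subset\bdry H$ be the pair of pants that is a regular
neighborhood of the graph
\[
(\ell_q\times\{-1\})\ \cup\ (\{*\}\times[-1,1])\ \cup\ (\ell_p\times\{1\}).
\]
The components of $\bdry P$ parallel to $\ell_q\times\{-1\}$ and
$\ell_p\times\{1\}$ are called $a$ and $b$, respectively, and the third is
called $c$.
\end{definition}

Use the arc $\{*\}\times[-1,1]$ as base point, and set $x=s\times\{-1\}$,
$y=s\times\{1\}$ and $\lambda=\ell\times\{0\}$.

\begin{lemma}\label{lem:group}
The exterior $H_K$ is $T^2\times I$ with a one-handle attached on the side away
from $\bdry N(K)$, and
\[
\pi_1(H_K)=\langle x,y,\lambda\mid [x^{-1}y,\lambda]=1\rangle .
\]
The element $\mu=x^{-1}y$ is a meridian, and $\lambda$ is the longitude
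determined by $T\times\{0\}$. The components of $\bdry P$ are represented by
\begin{equation}\label{eq:words}
a=x^q\lambda^{-1},\qquad b=\lambda y^{-p},\qquad c=ab=x^qy^{-p},
\end{equation}
and $a,c$ is a basis of $\pi_1(P)$. Moreover
$(H,P)\cong(P\times I,P\times\{0\})$.
\end{lemma}

\begin{proof}
Cutting $H$ along the vertical disk dual to $s$ leaves a solid torus with core
$K$. This gives the description of $H_K$. The loop $s$ crosses $K$ once, just
before it ends, so $x^{-1}y$ is a meridian commuting with $\lambda$, and
$\pi_1(H_K)=\langle\mu,\lambda\rangle*\langle x\rangle$.

Since $\ell$ misses $K$, the loops $\ell_q\times\{-1\}$ and $\ell_p\times\{1\}$
represent $\lambda x^{-q}$ and $\lambda y^{-p}$. Since $\ell_q$ and $\ell_p$
agree near $*$, the curve $c$ follows one of these forwards and the other
backwards. This gives \eqref{eq:words}.

In $\pi_1(H)$ we have $x=y=s$, so $c=s$ and $a=s^q\ell^{-1}$ form a basis. The
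product theorem \cite[Theorem 10.2]{Hempel76} says that if $F$ is a compact
connected surface in the boundary of a handlebody $W$ and
$\pi_1(F)\to\pi_1(W)$ is an isomorphism, then
$(W,F)\cong(F\times I,F\times\{0\})$. This gives the last statement.
\end{proof}

In particular $a$, $b$ and $c$ are each primitive in $H$, and the complement of
$P$ in $\bdry H$ is also a pair of pants.

\begin{lemma}\label{lem:slopes}
If $\sigma$ is a slope other than $\mu$ and $\lambda$, then $H(\sigma)$ is a
handlebody in which $\bdry P$ is $3$--disk-busting.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:group}, $H(\sigma)$ is a genus $2$ handlebody. Its group has
basis $x,t$, where $t$ is the core of the filling solid torus. We have $\mu=t^k$
and $\lambda=t^j$ with $j,k\neq0$, and we orient $t$ so that $j>0$.

A simple closed curve that meets some essential disk at most once is conjugate
to a power of a basis element. Killing such a curve therefore leaves a free
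product of two cyclic groups, which does not contain $\Z^2$. On the other hand,
$\langle x,y\mid x^m=y^n\rangle$ contains $\langle x^m,xy\rangle\cong\Z^2$
whenever $m,n\geq2$.

Suppose that an essential disk $D$ meets $\bdry P$ at most twice. Killing $c$
leaves the amalgam of $\langle x,y\mid x^q=y^p\rangle$ and $\langle t\rangle$
over the infinite cyclic group generated by $x^{-1}y=t^k$. This contains $\Z^2$.
So $D$ meets $c$ twice and misses $a\cup b$. Killing $a$ leaves
$\langle x,t\mid x^q=t^j\rangle$, so $j=1$. In the basis $x,t$ of
$H_1(H(\sigma))$ we now have
\[
a=(q,-1),\qquad b=(-p,\,1-pk).
\]
Both vectors are primitive. Each of $a,b$ lies in one of the solid tori obtained
by cutting along $D$, so each is homologous to the core of that solid torus, up
to sign. Their determinant is therefore $0$ or $\pm1$. But it equals $1-pqk$.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $A$ be an incompressible annulus in a handlebody. If $\bdry A$ bounds an
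annulus $B$ in the boundary whose core is primitive, then $A$ is parallel to $B$.
\end{lemma}

\begin{proof}
The torus $A\cup B$ bounds a submanifold of the handlebody. As $A$ is
incompressible, this submanifold is irreducible and its group injects into a
free group, so it is a solid torus. The core of $B$ is not a proper power, so it
is a longitude.
\end{proof}

\begin{lemma}\label{lem:little}
In $H_K$, the curves $\bdry P$ are $3$--disk-busting. Every incompressible
torus, and every incompressible annulus disjoint from $\bdry P$, is boundary
parallel.
\end{lemma}

\begin{proof}
An essential disk of $H_K$ has its boundary on $\bdry H$ and stays essential in
every $H(\sigma)$. So the first statement follows from Lemma~\ref{lem:slopes}.

An incompressible torus, or an incompressible annulus with both ends on
$\bdry N(K)$, can be isotoped off the cocore of the one-handle. It then lies in
$T^2\times I$ and is parallel into $\bdry N(K)$.

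Any other incompressible annulus $A$ missing $\bdry P$ has an end parallel to a
curve $w\in\{a,b,c\}$. The homomorphism $x,y\mapsto1$, $\lambda\mapsto0$
vanishes on $\bdry N(K)$ and takes $a,b,c$ to $q,-p,1$. Hence the other end of
$A$ is also parallel to $w$. By Lemma~\ref{lem:parallel}, $A$ is boundary
parallel in $H$. The parallelism does not contain $K$, because $K$ is not
homologous in $H$ to a multiple of $w$.
\end{proof}

\section{The big handlebody}\label{sec:big}

Let $H'$ be a handlebody of genus $g>1$, and let $P'\subset\bdry H'$ be a pair
of pants whose boundary curves are also labelled $a,b,c$.

\begin{definition}\label{def:types}
The pair $(H',P')$ has \emph{handlebody type} if $g-1$ disks missing $a\cup b$
cut $H'$ into two solid tori, with $a$ a longitude of one and $b$ a longitude of
the other. It has \emph{Seifert type} if $a$ and $b$ are parallel in $\bdry H'$
and $g-1$ disks missing $a\cup b$ cut $H'$ into a single solid torus with $a$
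and $b$ as longitudes.

A pair of either type is \emph{rigid} if $c$ is $5$--disk-busting, and so is
every essential simple closed curve in $\bdry H'-\bdry P'$ that is not parallel
in $\bdry H'$ to $a$ or $b$.
\end{definition}

Given a pair of either type, identify $P$ with $P'$, respecting the labels, and
set $M=H\cup_P H'$. Since $H\cong P\times I$, this is a handlebody of genus $g$.
We regard $K$ as a knot in $M$. The next result and its proof come from
\cite{Bowman13,BBL}.

\begin{prop}\label{prop:surgery}
If $(H',P')$ has handlebody type, then $M(\lambda)$ is a handlebody of genus
$g$. If it has Seifert type, then $M(\lambda)$ is $D(p,q)$ with $g-1$
one-handles attached.
\end{prop}

\begin{proof}
The surgery turns $T\times\{0\}$ into a disk $D$. This disk splits $H(\lambda)$
into solid tori $J_-$ and $J_+$, each obtained from one half of $H$ by attaching
a two-handle along $K$. Their groups are generated by $x$ and $y$, respectively.
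The disk $D$ meets $P$ in one arc, which cuts $P$ into two annuli. By
\eqref{eq:words}, their cores are $a=x^q$ on $J_-$ and $b=y^{-p}$ on $J_+$.

A neighborhood of $D$ in $H(\lambda)$ is a ball that meets the rest of
$M(\lambda)$ in a disk. Deleting it shows that $M(\lambda)$ is homeomorphic to
$H'$ with $J_-$ and $J_+$ attached along annular neighborhoods of $a$ and $b$.
Cut along the $g-1$ disks of Definition~\ref{def:types}. For handlebody type
this leaves two solid tori. For Seifert type it leaves a manifold fibered over
the disk by copies of $a$, whose exceptional fibers are the cores of $J_-$ and
$J_+$, of orders $q$ and $p$.
\end{proof}

\begin{lemma}\label{lem:bigannuli}
If $(H',P')$ is rigid, then every incompressible annulus in $H'$ disjoint from
$\bdry P'$ is boundary parallel.
\end{lemma}

\begin{proof}
Suppose that such an annulus $A$ is essential. Boundary-compressing $A$ gives an
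essential disk disjoint from it. By rigidity, each end of $A$ is parallel to $a$
or $b$. For handlebody type $a$ and $b$ are independent in $H_1(H')$, and for
Seifert type they are parallel. In both cases the two ends of $A$ are parallel
to each other. They are primitive, so Lemma~\ref{lem:parallel} gives a
contradiction.
\end{proof}

The following is a gluing argument of the kind used by Myers \cite{Myers}.

\begin{prop}\label{prop:simple}
Assume that $(H',P')$ is rigid. Then $M_K$ is irreducible, boundary-irreducible,
atoroidal and anannular. For every slope $\sigma\neq\mu,\lambda$, the manifold
$M(\sigma)$ is boundary-irreducible.
\end{prop}

\begin{proof}
Let $X$ be $M_K$ or one of these $M(\sigma)$. The surface $P$ cuts $X$ into two
irreducible pieces. In each piece, the components of $\bdry P$ are essential in
the boundary and together are $3$--disk-busting, by Lemmas~\ref{lem:slopes}
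and~\ref{lem:little} and rigidity. So $P$ is incompressible and $X$ is
irreducible.

Let $S$ be an essential disk in $X$, or an essential annulus or torus in
$X=M_K$. Isotope $S$ to minimize $|S\cap P|$. By an innermost disk argument,
every circle of $S\cap P$ is essential in both surfaces.

Suppose that some arc of $S\cap P$ is inessential in $S$, and let $E\subset S$
be an outermost disk. It lies in one piece and meets $\bdry P$ twice. So
$\bdry E$ bounds a disk $E'$ in the boundary of that piece, and $\bdry P$ meets
$E'$ in one arc. An isotopy across the ball bounded by $E\cup E'$ reduces
$|S\cap P|$. Hence there is no such arc.

If $S$ is a disk, it now misses $P$. Then $\bdry S$ bounds a disk in the boundary
of its piece. That disk contains no component of $\bdry P$, so it lies in
$\bdry X$, a contradiction. Thus $X$ is boundary-irreducible. From now on
$X=M_K$ and $S$ is an annulus or a torus.

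Suppose that $S\cap P$ contains an arc. Then $P$ cuts the annulus $S$ into
rectangles, one of which, $E$, lies in $H'$. It meets $\bdry P$ four times. By
rigidity $\bdry E$ bounds a disk $E'\subset\bdry H'$, which $\bdry P$ cuts into
three subdisks. If the middle one lies in $P$, an isotopy across the ball
bounded by $E\cup E'$ reduces $|S\cap P|$. Otherwise some arc of $S\cap P$ is
inessential in $P$, and an outermost one gives a boundary compression of $S$.
This is impossible for an essential annulus in an irreducible,
boundary-irreducible manifold.

Suppose that $S\cap P$ contains a circle. Some annulus $A$ of $S\cap H_K$ then
has an end on $P$. By Lemma~\ref{lem:little}, $A$ is parallel to an annulus
$B\subset\bdry H$. No two of $a,b,c$ are parallel in $\bdry H$, so $B$ contains
at most one of them, and $B\cap P$ is a single annulus. Pushing $A$ across the
parallelism reduces $|S\cap P|$.

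So $S$ lies in one piece. The handlebody $H'$ contains no incompressible torus.
By Lemmas~\ref{lem:little} and~\ref{lem:bigannuli}, $S$ is therefore parallel to
$\bdry N(K)$, or to an annulus $B$ in the boundary of its piece with
$\bdry B\cap P=\emptyset$. An annulus cannot contain a pair of pants with three
essential boundary curves, so $B$ misses $P$. Thus $S$ is boundary parallel in
$M_K$, a contradiction.
\end{proof}

\section{Constructing rigid pairs}\label{sec:construct}

\subsection{Disk-busting curves}

Let $F$ be a disk with $g$ bands attached. The first two bands form a
once-punctured torus, and each remaining band adds a crosscap, so $\bdry F$ is
connected. Let $H'$ be the orientable $I$--bundle over $F$, and let
$\gamma\subset\bdry H'$ be the boundary of the zero section. Let $D_1,\dots,D_g$
be the disks over the cocores of the bands, and let $z_1,\dots,z_g$ be the dual
basis of $\pi_1(H')$.

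The part of $H'$ over the punctured torus is a product $H_2$. In it, let
$\alpha_1$ be the core of the first band on the top face, and $\alpha_2$ the
core of the second band on the bottom face. The curves
$\alpha_1,\alpha_2,\gamma$ are disjoint, and $|\alpha_i\cap D_j|=\delta_{ij}$.

Write $\tau$ for the Dehn twist along $\gamma$ and $i(\cdot,\cdot)$ for
geometric intersection number in $\bdry H'$. The next lemma is a form of the
wave argument of Kobayashi and Hempel \cite{Kobayashi,Hempel01}; see also
\cite{Yoshizawa}.

\begin{lemma}\label{lem:twist}
Let $\delta$ be a simple closed curve in $\bdry H'$ with $i(\delta,\gamma)>0$.
For all large $n$, every simple closed curve $e$ with $i(e,\gamma)>0$ and
$i(e,\tau^n\delta)=0$ is $5$--disk-busting.
\end{lemma}

\begin{proof}
Cut $\bdry H'$ along the curves $\bdry D_j$ to obtain a sphere $\Pi$ with $2g$
holes. The $2g$ arcs of $\gamma\cap\Pi$ join the holes in a cycle. They divide
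$\Pi$ into two disks, each of which meets every component of $\bdry\Pi$ in a
single arc. Call $2g$ disjoint arcs parallel to these a \emph{necklace}. A
necklace meets every essential closed curve in $\Pi$, and every essential arc
with both ends on one component of $\bdry\Pi$.

Give $\bdry H'$ a hyperbolic metric and make all curves geodesic, so that they
intersect minimally. Let $D$ be an essential disk. Either $\bdry D$ lies in
$\Pi$, or an outermost subdisk of $D$ cut off by $\bigcup D_j$ provides an
essential arc of $\bdry D\cap\Pi$ with both ends on one component of $\bdry\Pi$.
In both cases $\bdry D$ meets every necklace.

As $n\to\infty$, the geodesic $\tau^n\delta$ follows $\gamma$ arbitrarily
closely for a full turn. Since $e$ does not cross $\tau^n\delta$, it crosses
$\gamma$ at an angle that tends to zero, uniformly in $e$. So for large $n$,
every such $e$ follows $\gamma$ closely for six turns. It then contains five
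disjoint necklaces, and $i(e,\bdry D)\geq5$.
\end{proof}

\subsection{A congruence condition}

For a word $w$ of even length in the letters $z_i^{\pm1}$, let $d_i(w)$ be the
number of times $z_i^{\pm1}$ occurs in an odd position, minus the number of times
it occurs in an even position. Put $d(w)=(d_1(w),\dots,d_g(w))\in\Z^g$. If each
$z_i$ acts on an abelian group by a point reflection $\xi\mapsto v_i-\xi$, then
$w$ acts by the translation
\begin{equation}\label{eq:translation}
\xi\longmapsto\xi+\sum_i d_i(w)\,v_i .
\end{equation}
Conjugating or inverting $w$ changes $d(w)$ at most by a sign.

\begin{prop}\label{prop:exist}
For each odd prime $r$ and each of the two types, there is a rigid pair
$(H',P')$ of that type such that $a$ has odd length, $c$ has even length, and
$d(c)$ is nonzero and divisible by $r$.
\end{prop}

\begin{proof}
We first arrange everything except rigidity. Let $A_1,A_2$ be thin annular
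neighborhoods of $\alpha_1,\alpha_2$. Their complement in $\bdry H_2$ is a
four-holed sphere, in which $\bdry D_1$ joins holes $1$ and $2$, and $\bdry D_2$
joins holes $3$ and $4$. Take standard loops $w_1,\dots,w_4$ around the holes,
with $w_1,w_2$ representing $z_1^{\pm1}$ and $w_3,w_4$ representing
$z_2^{\pm1}$. The curve $w_1w_2$ cuts off a pair of pants containing holes $1$
and $2$. Apply to it the $k$th power of the half twist
\[
\phi\colon\quad w_2\mapsto w_2w_3w_2^{-1},\qquad w_3\mapsto w_2,
\]
where $k=r$ for handlebody type and $k=2r$ for Seifert type. Isotope the
resulting pair of pants $P_0$ off the feet of the other $g-2$ handles, and write
$\bdry P_0=a\cup b\cup c_0$.

When $k$ is odd, $a$ and $b$ are parallel to $\alpha_1$ and $\alpha_2$. When $k$
is even, they are the two components of $\bdry A_1$. So $(H',P_0)$ has the
required type, and $a$ is conjugate to $z_1^{\pm1}$. Under the action by point
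reflections, induction on $k$ shows that $\phi^k(w_2)$ acts by
$\xi\mapsto v_1+k(v_1-v_2)-\xi$. Since $c_0=w_1\phi^k(w_2)$, it has even length
and
\[
d(c_0)=\pm k\,(1,-1,0,\dots,0).
\]
This vector is divisible by $r$ but not by $r^2$.

Let $Y$ be the closure of $\bdry H'-(A_1\cup A_2)$ for handlebody type, and of
$\bdry H'-A_1$ for Seifert type. The curve $c_0$ is essential and nonperipheral
in $Y$. So is $\gamma$, which meets both $D_1$ and $D_2$ essentially. Choose a
homeomorphism $f$ of $Y$ that fixes $\bdry Y$ pointwise and represents a
pseudo-Anosov class, and extend it by the identity. We use the standard fact that
for two essential nonperipheral curves $c_0,\gamma$ in $Y$, the curves
$f^m(c_0)$ and $\gamma$ fill $Y$ for all large $m$; see
\cite[Proposition 4.6]{MM}.

Take a base point on $\bdry Y$. The maps $f$ and $\tau$ permute the finite set of
homomorphisms from $\pi_1(\bdry H')$ to the group of maps $\xi\mapsto v\pm\xi$ of
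$\Z/r^2$. Choose $m$ so that $f^m$ acts trivially on this set and
$\delta=f^m(c_0)$ fills $Y$ with $\gamma$. Then choose $n$ so that $\tau^n$ acts
trivially on this set and Lemma~\ref{lem:twist} applies. Define
\[
P'=\tau^nf^m(P_0),\qquad c=\tau^n\delta .
\]
The curves $a$ and $b$ have not moved, so the type is unchanged. In every action
on $\Z/r^2$ by point reflections, $c$ and $c_0$ act in the same way up to
conjugacy. Thus $c$ has even length, and \eqref{eq:translation} gives
$d(c)\equiv\pm d(c_0)\pmod{r^2}$. So $d(c)$ is nonzero and divisible by $r$.

Finally, let $e$ be $c$, or any essential simple closed curve disjoint from
$\bdry P'$ and not parallel to $a$ or $b$. Then $e$ is isotopic to a
nonperipheral curve in $Y$. Since $c$ and $\gamma=\tau^n\gamma$ fill $Y$ and
$i(e,c)=0$, we have $i(e,\gamma)>0$. By Lemma~\ref{lem:twist}, $e$ is
$5$--disk-busting. So the pair is rigid.
\end{proof}

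\section{Bounding the bridge number}\label{sec:bridge}

A pushed-in copy $\Sigma$ of $\bdry M$ splits $M$ into a handlebody $V$ and a
collar $C$. A knot is in \emph{$n$--bridge position} if it meets each of $V$ and
$C$ in $n\geq1$ arcs that are simultaneously parallel into $\Sigma$. Its bridge
number $b_g$ is the least $n$ that can be achieved by isotopy. (The convention
that assigns $0$ to knots isotopic into $\Sigma$ makes no difference here, as
our knots will have $b_g\geq2$.)

\subsection{Affine colorings}

Let $G=\{\pm1\}\times S_q\subset GL_q(\Z)$ be the finite group generated by the
scalar $-1$ and the permutation matrices.

\begin{definition}\label{def:coloring}
Let $J$ be a knot in $M$ with meridian $\mu$. A homomorphism
$\rho\colon\pi_1(M_J)\to G$ is \emph{admissible} if $\rho(\mu)$ is a
transposition. Let $\F$ be a field of characteristic other than $2$. An
\emph{affine coloring} over $\F$ is a function $u\colon\pi_1(M_J)\to\F^q$ such
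that
\[
h\cdot\xi=\rho(h)\xi+u(h)
\]
defines an action on $\F^q$ in which $\mu$ acts as an involution. We write
$Z(\rho,\F)$ for the set of affine colorings.
\end{definition}

The conditions on $u$ are
\[
u(hh')=u(h)+\rho(h)u(h'),\qquad (1+\rho(\mu))\,u(\mu)=0 .
\]
They are linear. A finite presentation of $\pi_1(M_J)$ therefore identifies
$Z(\rho,\F)$ with the null space of an integer matrix that does not depend on
$\F$.

\begin{lemma}\label{lem:count}
For every knot $J\subset M$ and every admissible $\rho$, we have
$\dim Z(\rho,\F)\leq gq+b_g(J)$.
\end{lemma}

\begin{proof}
Put $J$ in $n$--bridge position. The exterior of $J$ in $C$ is obtained from a
collar of the punctured surface $\Sigma$ by attaching two-handles. Hence
$\pi_1(M_J)$ is a quotient of $\pi_1(V-J)$, which is generated by $g$ elements
and $n$ meridians. A coloring is determined by its values on these generators.
Each of the first $g$ values lies in $\F^q$. The value on a meridian $\mu'$ lies
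in the kernel of $1+\rho(\mu')$, which is a line because $\rho(\mu')$ is a
transposition.
\end{proof}

\begin{definition}
An odd prime $r$ is \emph{exceptional} for $J$ if
$\dim Z(\rho,\F_r)>\dim Z(\rho,\Q)$ for some admissible $\rho$.
\end{definition}

With $q$ fixed, the set of exceptional primes is an invariant of the pair
$(M,J)$. It is finite, because there are finitely many admissible $\rho$, and an
integer matrix has the same rank over $\F_r$ as over $\Q$ for all but finitely
many $r$.

\subsection{Colorings of $K$}

\begin{prop}\label{prop:lower}
Let $K\subset M$ be built from a pair $(H',P')$ given by
Proposition~\ref{prop:exist} for the prime $r$. Then $b_g(K)\geq p-1$, and $r$
is exceptional for $K$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:group} and van Kampen's theorem,
\[
\pi_1(M_K)=\bigl\langle\, z_1,\dots,z_g,\,x,\,y,\,\lambda\ \bigm|\
a=x^q\lambda^{-1},\ \ c=x^qy^{-p},\ \ [x^{-1}y,\lambda]=1\,\bigr\rangle ,
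\]
where $a$ and $c$ now denote words in the $z_i$, of odd and even length
respectively. Set
\[
\rho(z_i)=\rho(\lambda)=-1,\qquad \rho(x)=(1\ 2\ \cdots\ q),\qquad
\rho(y)=(1\ 2\ \cdots\ p).
\]
The three relations hold, and $\rho(\mu)=\rho(x^{-1}y)$ is the transposition
$(p\ q)$. So $\rho$ is admissible.

Choose vectors $v_1,\dots,v_g,w\in\F_r^{\,q}$ and put
\[
z_i\cdot\xi=v_i-\xi,\qquad
x\cdot\xi=w+\rho(x)(\xi-w),\qquad
y\cdot\xi=w+\rho(y)(\xi-w).
\]
The word $a$ acts by a point reflection $\xi\mapsto v-\xi$, where $v$ is an
integer combination of the $v_i$. Let $\lambda$ act by this same involution.

Both $x^q$ and $y^p$ act trivially, so the first relation holds. The word $c$
acts trivially by \eqref{eq:translation}, because $r$ divides $d(c)$. So the
second relation holds. The meridian acts by the involution
$\xi\mapsto w+\rho(\mu)(\xi-w)$. This commutes with $\xi\mapsto v-\xi$ exactly
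when the last two coordinates of $v-2w$ agree. Thus the third relation is a
single linear equation in our $gq+q$ parameters.

The resulting coloring depends linearly on the parameters. It is zero only if
every $v_i=0$ and $w$ lies on the line fixed by the $q$--cycle $\rho(x)$. Hence
\begin{equation}\label{eq:modr}
\dim Z(\rho,\F_r)\ \geq\ gq+q-2\ =\ gq+p-1 .
\end{equation}
Lemma~\ref{lem:count} now gives $b_g(K)\geq p-1$.

Next let $u\in Z(\rho,\Q)$. The group is generated by the $z_i$, $x$ and $\mu$.
The second relation reads
\[
\sum_i d_i(c)\,u(z_i)=u\bigl(x^q(x\mu)^{-p}\bigr),
\]
and the right side depends only on $u(x)$ and $u(\mu)$. Since $d(c)\neq0$, this
equation determines one of the vectors $u(z_i)$ from the remaining values. As
$u(\mu)$ lies in a line,
\[
\dim Z(\rho,\Q)\leq(g-1)q+q+1=gq+1 .
\]
Since $p\geq3$, comparison with \eqref{eq:modr} shows that $r$ is exceptional.
\end{proof}

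The matching upper bound is the observation made in \cite{BBL} that $K$ lies in
a collar.

\begin{lemma}\label{lem:upper}
There is a number $B(p)$ such that $b_g(K)\leq B(p)$ for every pair $(H',P')$.
\end{lemma}

\begin{proof}
Isotope $K$ in $H\cong P\times I$ so that projection to $I$ is a Morse function
on $K$ with all maxima above all minima. Let $B(p)$ be the number of maxima. The
pair $(M,K)$ is unchanged up to homeomorphism if we enlarge $P\times I$ to a full
collar $\bdry H'\times I$. A level surface separating the maxima from the minima
then puts $K$ in $B(p)$--bridge position.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a handlebody of genus $g>1$ and let $p\geq3$. There are two infinite
families of knots in $M$ with the following properties.
\begin{enumerate}
\item Each knot in the first family has a longitudinal surgery giving a
handlebody. Each knot in the second has a longitudinal surgery giving
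$D(p,p+1)$ with $g-1$ one-handles attached.
\item Within each family $b_g$ is constant, and is at least $p-1$.
\item Each knot has irreducible, boundary-irreducible, atoroidal and anannular
exterior, and has exactly one nontrivial boundary-reducing surgery.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix one of the two types. For each odd prime $r$, Proposition~\ref{prop:exist}
gives a rigid pair of that type, and hence a knot $K_r$ in a genus $g$
handlebody, which we identify with $M$. Proposition~\ref{prop:surgery} gives (1).
These surgeries are boundary-reducing because $g>1$, so
Proposition~\ref{prop:simple} gives (3).

By Proposition~\ref{prop:lower}, the prime $r$ is exceptional for $K_r$. A given
knot has only finitely many exceptional primes, so the $K_r$ represent
infinitely many different knots. By Proposition~\ref{prop:lower} and
Lemma~\ref{lem:upper}, they all satisfy $p-1\leq b_g(K_r)\leq B(p)$. Infinitely
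many different ones therefore have the same bridge number, and these form the
required family.
\end{proof}

\end{document}
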